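\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,natbib}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Bayesian Agreement in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much computation two Bayesian agents need in order to agree. Each observes a private signal, and they exchange bits until their expectations of a bounded function of both signals are within $\eps$. The known procedure, due to Aaronson, uses a number of samples from the prior that is exponential in a power of $1/\eps$. We show that when the signals are independent and the samples are public, polynomially many bits, samples and operations suffice, for every function and any number of possible signals. The same holds for correlated signals whose joint density with respect to a product distribution is bounded above and below. The beliefs that agree are exact posteriors given the whole conversation.
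\end{abstract}

\maketitle

\section{Introduction}

We consider two agents who share a prior, hold private information, and talk until their beliefs are close. We show that if their signals are independent, or boundedly dependent, then they can reach agreement at a computational cost that is polynomial in the desired accuracy. The method is a conversation made of many faint hints, which together reveal so little that Bayes' rule remains cheap to apply.

In our setting Alice observes $x$, Bob observes $y$, and both want to estimate a quantity $f(x,y)\in[0,1]$. The signal spaces may be far too large to enumerate, so the agents can only evaluate $f$ and draw samples from the prior. \citet{aaronson} showed that $O(1/(\delta\eps^2))$ bits bring their expectations within $\eps$ of each other with probability $1-\delta$. He also showed that such a conversation can be simulated by sampling, at a cost that does not depend on the size of the signal spaces. That cost, however, is exponential in $1/(\delta^3\eps^6)$, and he left open whether it can be reduced to a practical one.

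Our main result (Theorem~\ref{thm:main}) gives a cost that is polynomial in $1/\eps$ and $1/\delta$ when the signals are independent. Nothing is assumed about $f$, so the meaning of one signal may depend on the other in an arbitrary way. Theorem~\ref{thm:dependent} extends this to priors of bounded dependence. These results do not answer Aaronson's question in full generality. His procedure applies to every prior and lets the agents sample separately, while we restrict the prior and let them use the same samples.

To see the difficulty, let $x,y$ be independent uniform signs and let $f=\frac12+\sigma y+\frac14xy$, for a small $\sigma>0$. Alice expects $\frac12$ and Bob expects $\frac12+\sigma y$. If Bob announces his expectation then Alice's signal becomes relevant, and the disagreement jumps from $\sigma$ to $\frac14$. In richer examples each announcement creates a new disagreement, and this goes on for many rounds. By then the agents are conditioning on an event too rare to appear in a small sample.

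The example also contains the remedy. The term $xy$, which makes Alice sensitive to Bob's announcement, lets her move his belief. By sending a faint hint about $x$ she multiplies his deviation $\sigma y$ by a random factor $1\pm\tau$, and such a factor has a negative expected logarithm. We show that this is general. Either Bob can disclose part of his belief while barely changing the spread of Alice's, or Alice can randomly rescale the spread of Bob's. In both cases the disagreement shrinks geometrically in the information revealed. A system of weights ensures that no type reveals much more than the others, and this keeps the posterior within reach of a polynomial sample from the prior.

\subsection*{Related Literature}
\citet{aumann} showed that commonly known posteriors are equal, and \citet{gp} showed that announcing posteriors back and forth makes them so. The closest paper to ours is that of \citet{aaronson}. Besides the results above, he gives examples in which truthful announcements need almost $1/\eps^2$ bits, while an ``attenuated'' protocol needs fewer. We share with that protocol the idea that it can pay to say less.

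Later work obtains tractability by changing the requirement. \citet{cggr} and \citet{collab} replace Bayesian rationality with calibration conditions that can be maintained efficiently. Bayesians satisfy these conditions, but the efficiently computed forecasts need not be posteriors given the conversation. \citet{behr} efficiently design short protocols for choosing a good action, in time that depends on the size of the signal spaces. On networks, Bayesian updating is hard in general \citep{hjmr}. \citet{fnw} and \citet{ks} ask when agreement aggregates information, which we do not require. We know of no earlier polynomial bound for the agreement of exact posteriors about an arbitrary $f$, even with independent signals.

Several of our tools are borrowed. The view of a conversation as a martingale that moves one coordinate at a time is due to \citet{ah}, and protocols made of weak signals are standard in information complexity \citep[e.g.,][]{bs}. Our updates are discrete versions of the stochastic localization of \citet{eldan}. Random steps that nearly preserve given linear forms appear in discrepancy theory \citep{lm}, and we represent our steps using Maurey's sampling argument \citep{pisier}.

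\section{Model}

Let $X$ and $Y$ be finite sets, let $\mu$ be a prior on $X\times Y$ with full support, and let $f\colon X\times Y\to[0,1]$. The pair $(x,y)$ is drawn from $\mu$. Alice observes $x$ and Bob observes $y$. Until \S\ref{sec:dependent} we assume that $\mu=\mu_X\otimes\mu_Y$.

\subsection{Conversations}
In each period the agents see some public samples from $\mu_X$ and $\mu_Y$, which are independent of their signals and of the past. The \emph{public history} $H$ consists of all samples drawn and all bits sent so far. Based on it, a \emph{protocol} either stops and outputs a number $p\in[0,1]$, or chooses a speaker and a \emph{bias}. If the speaker is Alice then the bias is a function $a\colon X\to[-1,1]$, and she uses a private coin to send $\xi\in\{-1,1\}$ with probability $(1+\xi a(x))/2$. Bob speaks in the same way.

\subsection{Beliefs}
The agents' beliefs are their exact conditional expectations
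\[
A=\E[f\mid x,H],\qquad B=\E[f\mid y,H].
\]
Given $H$, we regard $A$ as a function on $X$ and $B$ as a function on $Y$.

\subsection{Cost}
We charge one unit for drawing a sample, evaluating $f$, tossing a biased coin, sending a bit, or performing an arithmetic operation on real numbers. A protocol has no other access to $\mu$ or $f$. Its \emph{cost} is the largest total charge over all runs. It includes the work of finding the biases.

\section{The Importance Sampling Benchmark}\label{sec:benchmark}

Each bit multiplies the likelihood by a function of one signal. Hence the posterior given $H$ is a product $\alpha\otimes\beta$, and
\[
A(x)=\E_\beta[f(x,\cdot)],\qquad B(y)=\E_\alpha[f(\cdot,y)].
\]
Here $\alpha(x)$ is proportional to $\mu_X(x)\ell(x)$, where $\ell(x)$ is the product of the factors $1+\xi a(x)$ over Alice's bits.

The natural estimate of $\E_\alpha[g]$ from prior samples $x_1,\dots,x_n$ is $\sum_i\ell(x_i)g(x_i)/\sum_i\ell(x_i)$. Its accuracy is governed by
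\[
\chi(\alpha)=\sum_x\frac{\alpha(x)^2}{\mu_X(x)}.
\]
Indeed, suppose $|g|\le1$, and divide the numerator and the denominator by $n\E_{\mu_X}[\ell]$. They then have means $\E_\alpha[g]$ and $1$, and variances at most $\chi(\alpha)/n$. By Chebyshev's inequality, $O(\chi(\alpha)/(\gamma\theta^2))$ samples give accuracy $\theta$ with probability $1-\gamma$.

A message that splits $X$ into $2^k$ equally likely parts makes $\chi(\alpha)=2^k$. Since truthful announcements can take nearly $1/\eps^2$ bits, this method gives only an exponential bound for them. We look for a conversation that ends in agreement while $\chi(\alpha)$ and $\chi(\beta)$ are still polynomial.

\section{Results}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $\eps\in(0,1/2)$ there is a protocol of cost at most $\eps^{-C}$ with the following property. For every product prior and every $f$, the output and the final beliefs satisfy
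\[
\E|A-p|+\E|B-p|\le\eps.
\]
\end{theorem}

Applying the theorem with $\eps\delta$ in place of $\eps$ gives $|A-B|\le\eps$ with probability $1-\delta$, at cost $(\eps\delta)^{-C}$. Since $p$ is computed from the public history, anyone listening also learns the value on which the agents agree. And since $p$ is close to both posteriors, its mean squared error as a forecast of $f$ is at most $2\eps$ more than that of either agent's initial belief.

The conversation may be long, but it is nearly uninformative. Along every history and for every value of the signal, the squares of an agent's biases sum to $O(\log(1/\eps))$ (Lemma~\ref{lem:budget}). It is important that this holds for every value. A bound on the average, such as a bound on Shannon information, would allow the posterior to put noticeable mass on a set of exponentially small prior probability, which no small sample would find.

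\section{Analysis}\label{sec:analysis}

In this section we construct the protocol and state four lemmas, which are proved in Appendix~\ref{app:proofs}. The lemmas use only $|f|\le1$. We call a quantity \emph{polynomial} if it is at most $\eps^{-C}$ for a constant $C$. Every statement about one agent has a counterpart for the other.

\subsection{Agents' Beliefs}
For $u\colon X\to\R$ and $v\colon Y\to\R$ let
\[
Tu(y)=\Cov_\alpha(f(\cdot,y),u),\qquad T^*v(x)=\Cov_\beta(f(x,\cdot),v).
\]
If $u$ and $v$ have mean zero then $\E_\beta[v\,Tu]=\E_\alpha[u\,T^*v]$.

Suppose that Alice speaks with bias $\tau u$, where $|\tau u|\le1/2$. We call $u$ her \emph{direction}. By Bayes' rule $\beta$ and $A$ do not change, while
\begin{equation}\label{eq:update}
\alpha'=\alpha\cdot\bigl(1+\zeta\tau(u-\E_\alpha u)\bigr),\qquad B'=B+\zeta\tau\,Tu,
\end{equation}
where $\zeta=\xi/(1+\xi\tau\E_\alpha u)$. Given the public history, $\E\zeta=0$, $1\le\E\zeta^2\le4/3$ and $|\zeta|\le2$.

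The protocol maintains public \emph{weights} $\omega_A\colon X\to[1,\infty)$ and $\omega_B\colon Y\to[1,\infty)$, which record how much each type has revealed. Write $z_A=\E_\alpha[\omega_A]$ and $z_B=\E_\beta[\omega_B]$. We measure the spread of a function on $X$ by
\[
\|g\|_\alpha^2=\min_{b\in\R}\E_\alpha\bigl[(g-b)^2/\omega_A\bigr].
\]
By Cauchy--Schwarz, for every $b$,
\begin{equation}\label{eq:cs}
(\E_\alpha|g-b|)^2\le z_A\,\E_\alpha\bigl[(g-b)^2/\omega_A\bigr].
\end{equation}
In particular $\E_\alpha|A-\E_\alpha A|\le3\|A\|_\alpha$ when $z_A\le2$. As $\E_\alpha A=\E_\beta B$, it suffices to make both spreads small.

\subsection{Steering and Disclosing}
Let $\eta=1/200$, and let $L\ge2$ be a large constant, fixed in Lemma~\ref{lem:drift}. Suppose that we wish to reduce Bob's spread $\sigma=\|B\|_\beta>0$. A direction $u$ for Alice is \emph{steering} if
\begin{equation}\label{eq:steer}
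\E_\alpha[\omega_Au^2]^{1/2}\le L,\qquad \|B-Tu\|_\beta\le\eta\sigma.
\end{equation}
By \eqref{eq:update}, such a direction multiplies Bob's spread by about $1+\zeta\tau$. A direction $v$ for Bob is \emph{disclosing} if
\begin{equation}\label{eq:disclose}
\E_\beta[\omega_Bv^2]^{1/2}\le L,\qquad \Cov_\beta(B,v)\ge\eta^2\sigma/8,\qquad \|T^*v\|_\alpha\le4\sigma/L.
\end{equation}
Such a direction is informative about Bob's belief, but moves the beliefs of all of Alice's types by nearly the same amount.

\begin{lemma}[One agent can always help]\label{lem:dichotomy}
There is a steering direction or a disclosing direction that satisfies each of its inequalities with a factor of two to spare. It can be chosen of the form
\[
u(x)=\frac{b_0+\E_\beta[f(x,\cdot)g]}{\omega_A(x)}\qquad\text{or}\qquad v(y)=\frac{b_0+\E_\alpha[f(\cdot,y)g]}{\omega_B(y)},
\]
respectively, where the number $b_0$ and the function $g$ are at most $L^4/\sigma^2$ in absolute value.
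\end{lemma}

To measure progress we use a variant of the spread that rewards movement of the mean:
\[
[g]_\alpha=\min_{b\in\R}\Bigl\{\E_\alpha\bigl[(g-b)^2/\omega_A\bigr]-\tfrac16(\E_\alpha g-b)^2\Bigr\}.
\]
If $z_A\le3$ then by \eqref{eq:cs} the subtracted term is at most half of the first. So $[\cdot]_\alpha$ is a nonnegative quadratic form, and
\begin{equation}\label{eq:equiv}
\tfrac12\|g\|_\alpha^2\le[g]_\alpha\le\|g\|_\alpha^2.
\end{equation}
With $U=[A]_\alpha$, $V=[B]_\beta$ and $\kappa=10^{-4}$, our potential is
\[
\Phi=(V+\kappa U)^{1/4}+(U+\kappa V)^{1/4}.
\]

\begin{lemma}[Disagreement contracts]\label{lem:drift}
There are absolute constants $L$ and $c_0,\tau_0\in(0,1/10)$ for which the following holds. Suppose that $z_A,z_B\le2$ and $\|A\|_\alpha^2\le2\sigma^2$. Let a bit be sent in a steering or disclosing direction that is bounded by $\Lambda\ge1$, with $\tau\le\tau_0/\Lambda^3$. Let the speaker's weights be multiplied by factors in $[1,1+\tau^2\Lambda^2]$. Then $z_A',z_B'\le3$ and
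\[
\E\Phi'\le(1-c_0\tau^2)\Phi.
\]
\end{lemma}

\subsection{The Protocol}
Set
\[
c=\frac{c_0}{4L^2},\qquad \gamma=\frac{\eps}{20},\qquad \sigma_0=\frac{\eps}{50},\qquad \Lambda=\frac{3L^4}{\sigma_0^2},\qquad \tau=\frac{\tau_0}{\Lambda^3}.
\]
All weights start at $1$. Each period has three steps.

\emph{Step 1.} Estimate $\|A\|_\alpha^2$ and $\|B\|_\beta^2$ to within $\sigma_0^2$. If both estimates are at most $4\sigma_0^2$, output an estimate $p$ of $\E_\alpha A$ to within $\eps/10$, and stop. Otherwise suppose, by symmetry, that Bob's estimate is the larger. Then $\sigma\ge\sigma_0$ and $\|A\|_\alpha^2\le2\sigma^2$.

\emph{Step 2.} Draw public samples $x_1,\dots,x_m$ and $y_1,\dots,y_m$. Find a steering direction $u$ or a disclosing direction $v$ of the form
\begin{equation}\label{eq:explicit}
u=\frac{b_0+\sum_{j}b_jf(\cdot,y_j)}{\omega_A},\qquad v=\frac{b_0+\sum_{j}b_jf(x_j,\cdot)}{\omega_B},\qquad \sum_{j=0}^m|b_j|\le\Lambda.
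\end{equation}
The corresponding agent sends one bit, with bias $\tau u$ or $\tau v$.

\emph{Step 3.} Say that Alice spoke. Replace $\omega_A$ by $\omega_A(1+c\tau^2u^2)$. Estimate the new $z_A$ to within $1/4$. If the estimate exceeds $7/4$, \emph{reset} $\omega_A$ to $(1+\omega_A)/2$.

Thus a reset happens whenever $z_A>2$, and only if $z_A\ge3/2$. By Lemma~\ref{lem:drift}, every period starts with $z_A,z_B\le2$. The protocol gives up, with an arbitrary output, once it exceeds $N=\lceil C_1\tau^{-2}\log(1/\eps)\rceil$ periods or $C_2\log(1/\eps)$ resets. The constants $C_1$ and $C_2$ are fixed in the proof of Theorem~\ref{thm:main}.

The steps rely on sampling. We say that an \emph{error} occurs if an estimate misses its stated accuracy, or if the direction found is not steering or disclosing. The direction has the form \eqref{eq:explicit} even then.

\begin{lemma}[Little is revealed]\label{lem:budget}
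\hfill
\begin{enumerate}
\item[(i)] For every history and every $x$, $\omega_A(x)$ is polynomial, and the sum $q(x)$ of $\tau^2u(x)^2$ over Alice's bits is $O(\log(1/\eps))$.
\item[(ii)] There is a polynomial $K$, independent of $m$, such that with probability at least $1-2\gamma$ we have $\chi(\alpha),\chi(\beta)\le K$ at all times up to and including that of the first error.
\end{enumerate}
\end{lemma}

\begin{lemma}[Each step is cheap]\label{lem:compute}
For a polynomial $m$, each step can be carried out at polynomial cost, so that its conditional probability of error is at most $\gamma/(3N+3)$ whenever $\chi(\alpha),\chi(\beta)\le K$ and no error has yet occurred.
\end{lemma}

\subsection{Proof Sketch for Theorem~\ref{thm:main}}
By Lemma~\ref{lem:drift} the potential decays at rate $c_0\tau^2$ per period. A reset can raise it, but only by a constant factor, and since $c$ is small resets are too rare to undo the decay. So the protocol stops after $O(\tau^{-2}\log(1/\eps))$ periods. By Lemma~\ref{lem:budget} the posterior stays close enough to the prior during this time, and by Lemma~\ref{lem:compute} the agents then make no errors.

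\section{Signals which are not Independent}\label{sec:dependent}

Say that the prior has \emph{dependence at most $\Delta$} if $\mu(x,y)$ is proportional to $d(x,y)\nu_X(x)\nu_Y(y)$, for distributions $\nu_X,\nu_Y$ and a function $d$ with values in $[1/\Delta,1]$. We now let the agents draw public samples from $\nu_X$ and $\nu_Y$, and evaluate $d$, at unit cost. For example, suppose that the signals are independent conditional on a state, and that the likelihood ratios of Alice's signal between any two states are at most $M$. Then $\mu/(\mu_X\otimes\mu_Y)$ lies in $[1/M,M]$, so the dependence is at most $M^2$, for any number of states.

\begin{theorem}\label{thm:dependent}
Theorem~\ref{thm:main} holds for priors of dependence at most $\Delta$, with a constant $C$ that depends only on $\Delta$.
\end{theorem}

The proof is in Appendix~\ref{app:dependent}. The agents proceed in stages. In each stage they absorb the correlation into the function and act as if their signals were independent. This fails to reduce the disagreement only if one agent could partly predict what the other said. But in that case the mutual information between the signals, given the history, falls in expectation. Since it is bounded and nonnegative, few stages can fail.

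\section{Conclusion}

We have shown that exact Bayesians can agree in polynomial time, about any bounded quantity, when their signals are not too dependent. They do so by not announcing their beliefs. Each reveals only what reduces the disagreement, and the conversation never conditions on events too rare to sample.

The degree of our polynomial is very large, and we have made no attempt to reduce it. Three questions seem more basic. The first is whether public samples are needed, since agents with separate samples would not know each other's biases exactly. The second is how the cost must grow with the dependence. The third concerns three or more agents. A hint then moves several listeners at once, and the duality behind Lemma~\ref{lem:dichotomy} no longer yields a move for a single speaker.

\appendix

\section{Proofs}\label{app:proofs}

We repeatedly use Ville's inequality: a nonnegative supermartingale that starts at $Z_0$ ever exceeds $Z_0/\gamma$ with probability at most $\gamma$. All processes are frozen when the protocol ends.

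\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Let $\lambda=4\sigma^2/L^2$, and let $(u,b)$ minimize
\[
\E_\beta\bigl[(B-Tu-b)^2/\omega_B\bigr]+\lambda\E_\alpha[\omega_Au^2]
\]
subject to $\E_\alpha u=0$. Comparing with $u=0$ shows that
\begin{equation}\label{eq:ridge}
\|B-Tu\|_\beta^2+\lambda\E_\alpha[\omega_Au^2]\le\sigma^2.
\end{equation}
Hence $\E_\alpha[\omega_Au^2]\le L^2/4$. If $\|B-Tu\|_\beta\le\eta\sigma/2$, then $u$ is steering with a factor of two to spare.

Let $v=(B-Tu-b)/(\sigma\omega_B)$. The first order condition for $b$ gives $\E_\beta v=0$. That for $u$ gives $\sigma\E_\beta[v\,Tw]=\lambda\E_\alpha[\omega_Auw]$ for every $w$ of mean zero. That is,
\begin{equation}\label{eq:foc}
\sigma T^*v-\lambda\omega_Au\quad\text{is constant.}
\end{equation}
By \eqref{eq:ridge} and \eqref{eq:foc},
\[
\E_\beta[\omega_Bv^2]=\frac{\|B-Tu\|_\beta^2}{\sigma^2}\le1,\qquad
\|T^*v\|_\alpha^2\le\frac{\lambda^2}{\sigma^2}\E_\alpha[\omega_Au^2]\le\frac{4\sigma^2}{L^2},
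\]
and
\[
\Cov_\beta(B,v)=\E_\beta[(B-Tu-b)v]+\E_\beta[v\,Tu]=\frac{\|B-Tu\|_\beta^2+\lambda\E_\alpha[\omega_Au^2]}{\sigma}.
\]
So if $\|B-Tu\|_\beta>\eta\sigma/2$, then $v$ is disclosing with a factor of two to spare.

By \eqref{eq:foc}, $u$ has the stated form with $g=L^2v/(4\sigma)$. By definition, $v$ has it with $g=(1-u)/\sigma$. As the weights are at least $1$, we have $\E_\beta|v|\le1$ and $\E_\alpha|u|\le L/2$, so in both cases $\E|g|\le L^2/\sigma$. A function of mean zero is neither everywhere positive nor everywhere negative, so $|b_0|\le L^2/\sigma$. Hence $|u|,|v|\le2L^2/\sigma$ everywhere. Since $\sigma\le1$, both choices of $g$ are bounded by $L^4/\sigma^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
By \eqref{eq:update}, the speaker's average weight grows by a factor of at most $(1+4\tau\Lambda)(1+\tau^2\Lambda^2)\le3/2$. This proves the first claim.

Suppose that Alice speaks in direction $u$, and let $b$ attain the minimum that defines $U$. Her weights do not decrease, so using the same $b$ after the bit gives
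\begin{equation}\label{eq:speaker}
U'\le U+\zeta\tau M-\tfrac16\zeta^2\tau^2\Cov_\alpha(A,u)^2,
\end{equation}
where
\[
M=\Cov_\alpha\bigl((A-b)^2/\omega_A,\,u\bigr)-\tfrac13(\E_\alpha A-b)\Cov_\alpha(A,u).
\]
We have $\E_\alpha[(A-b)^2/\omega_A]\le2U$, and so $\E_\alpha|A-b|\le2\sqrt U$ by \eqref{eq:cs}. As $|u-\E_\alpha u|\le2\Lambda$, it follows that $|M|\le7\Lambda U$. The listener's quadratic form does not change. Writing $[\cdot,\cdot]_\beta$ for its bilinear form,
\begin{equation}\label{eq:listener}
V'=V+2\zeta\tau[B,Tu]_\beta+\zeta^2\tau^2[Tu]_\beta.
\end{equation}
The symmetric formulas hold when Bob speaks.

The statement is invariant under scaling $f$, so assume that $V=1$. By \eqref{eq:equiv}, $1\le\sigma^2\le2$ and $U\le4$. Hence $\Phi\le3$, and it suffices to show that $\E\Phi'-\Phi$ is at most a negative constant times $\tau^2$. Put $S_1=1+\kappa U\in[1,1.0004]$ and $S_2=U+\kappa\in[\kappa,5]$.

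\emph{Steering.} Here $[B-Tu]_\beta\le2\eta^2\le10^{-4}$. So $h=[B,Tu]_\beta$ lies in $[0.99,1.01]$, and $k=[Tu]_\beta\le1.03$. The potential is increasing in $U$, so we may replace $U'$ by $U+\zeta\tau M$. Expanding in $\zeta\tau$ and using $\E\zeta=0$,
\[
\E\Phi'-\Phi\le\tau^2\,\E\zeta^2\,(P_1-P_2)+O(\tau^3\Lambda^3),
\]
where
\[
P_1=\frac k4\bigl(S_1^{-3/4}+\kappa S_2^{-3/4}\bigr),\qquad
P_2=\frac3{32}\Bigl(\frac{(2h+\kappa M)^2}{S_1^{7/4}}+\frac{(M+2\kappa h)^2}{S_2^{7/4}}\Bigr).
\]
The implied constant is absolute, because for small $\tau_0$ the arguments of both fourth roots stay above $\kappa/2$. Since $\kappa^{1/4}=0.1$, we have $P_1\le0.29$. If $|M|\le100$ then the first term of $P_2$ is at least $0.36$. Otherwise its second term is at least $1$. Thus $P_1-P_2\le-0.07$, and $\E\Phi'-\Phi\le-0.05\tau^2$ when $\tau_0$ is small.

\emph{Disclosing.} By \eqref{eq:disclose}, \eqref{eq:speaker} and \eqref{eq:listener}, with the roles exchanged,
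\[
\E V'\le1-\tau^2\,\E\zeta^2\,\frac{\eta^4}{384},\qquad \E U'\le U+\tau^2\,\E\zeta^2\,\frac{32}{L^2}.
\]
The potential is concave in $(U,V)$, so it lies below its tangent plane at $(U,1)$. There $0\le\partial\Phi/\partial U\le251$ and $\partial\Phi/\partial V\ge1/5$. Hence
\[
\E\Phi'-\Phi\le\tau^2\,\E\zeta^2\Bigl(\frac{251\cdot32}{L^2}-\frac{\eta^4}{1920}\Bigr).
\]
We fix $L$ large enough to make the bracket negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
(i) By \eqref{eq:explicit}, $|\omega_Au|\le\Lambda$. So Step 3 adds at most $c\tau^2\omega_Au^2\le\tau^2\Lambda^2$ to a weight, and resets never raise it. Hence $\omega_A\le1+(N+1)\tau^2\Lambda^2$, which is polynomial. A reset at most halves a weight. So after $R$ resets,
\[
\prod\bigl(1+c\tau^2u(x)^2\bigr)\le2^R\omega_A(x),
\]
where the product is over Alice's bits. The right-hand side is polynomial and the left-hand side is at least $\ee^{cq(x)/2}$.

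(ii) Until the first error, each of Alice's directions has $|\E_\alpha u|\le L$. By \eqref{eq:update}, for every $x$,
\[
\E[\alpha'(x)^2]\le\alpha(x)^2\bigl(1+3\tau^2u(x)^2+3\tau^2L^2\bigr).
\]
Therefore, with $t$ the number of bits sent,
\[
\sum_x\frac{\alpha(x)^2}{\mu_X(x)}\exp\bigl(-3q(x)-3L^2\tau^2t\bigr),
\]
frozen at the first error, is a supermartingale that starts at $1$. With probability at least $1-\gamma$ it never exceeds $1/\gamma$. By (i), and since $\tau^2t=O(\log(1/\eps))$, this bounds $\chi(\alpha)$ by a polynomial. The same applies to $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
\emph{Estimates.} Each past direction is stored as a list of samples and numerical coefficients. So for any $x$ we can compute $\ell(x)$ and $\omega_A(x)$ by going through the periods in order, with $O(Nm)$ operations. The estimator of \S\ref{sec:benchmark} also applies to functions of up to five independent draws from $\alpha$ and $\beta$, with $K^5$ in place of $\chi(\alpha)$. If such a function is polynomially bounded and can be evaluated at polynomial cost, we can thus estimate its mean at polynomial cost, with any inverse polynomial accuracy and failure probability.

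This covers $z_A$, $z_B$ and $\E_\alpha A$. It also covers the spreads, because
\[
\|h\|_\beta^2=\E_\beta[h^2/\omega_B]-\frac{\E_\beta[h/\omega_B]^2}{\E_\beta[1/\omega_B]}
\]
and $\E_\beta[1/\omega_B]\ge1/z_B\ge1/3$.

\emph{A solution of the form \eqref{eq:explicit} exists.} Suppose that Lemma~\ref{lem:dichotomy} gives a steering direction $u$. The other case is the same. Then $|b_0|,|g|\le\Lambda/3$. Define $\hat u$ by \eqref{eq:explicit}, with the same $b_0$ and with
\[
b_j=\frac1m\cdot\frac{\beta(y_j)}{\mu_Y(y_j)}\,g(y_j).
\]
By Chebyshev's inequality, $\sum_{j\ge1}|b_j|\le2\Lambda/3$ with probability at least $1-K/m$. For each $x$, $\omega_A(x)\hat u(x)$ has mean $\omega_A(x)u(x)$ and variance at most $\Lambda^2K/m$. By Markov's inequality, $\E_\alpha[\omega_A(\hat u-u)^2]\le\theta^2$ with probability at least $1-\Lambda^2K/(m\theta^2)$.

A perturbation of this size changes the covariance with any function bounded by $1$ by at most $\theta$. So it changes each left-hand side in \eqref{eq:steer} or \eqref{eq:disclose} by at most $\theta$. Take $\theta$ to be a small constant times $\sigma_0$, and $m$ a large polynomial. After squaring the norms, each of the two systems \eqref{eq:steer} and \eqref{eq:disclose} reads $\max_i\varphi_i(b_0,\dots,b_m)\le0$, for convex polynomials $\varphi_i$ of degree at most two. We have shown that, with the required probability, one of the systems has a point in the $\ell_1$-ball of radius $\Lambda$ at which $\max_i\varphi_i\le-\theta'$, where $\theta'$ is a constant times $\sigma_0^2$.

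\emph{Finding it.} The coefficients of the $\varphi_i$ are estimated as above, using fresh samples. For instance, $Tw(y)=\E[f(x,y)(w(x)-w(x'))]$ for independent $x,x'$ drawn from $\alpha$, so $\E_\beta[Tw\cdot Tw'/\omega_B]$ involves five draws. With enough accuracy, and after adding a small multiple of the identity to each estimated matrix, we obtain convex polynomials $\hat\varphi_i$ that are within $\theta'/4$ of the $\varphi_i$ on the ball.

For each system, minimize $\max_i\hat\varphi_i$ over the ball to within $\theta'/4$. Projected subgradient descent does this at polynomial cost, since the dimension, the radius and the Lipschitz constant are polynomial. The better of the two points has $\max_i\hat\varphi_i\le-\theta'/2$, and so satisfies its system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cost is polynomial by Lemma~\ref{lem:compute}. By Lemmas~\ref{lem:budget}(ii) and~\ref{lem:compute}, the probability of any error is at most $3\gamma$.

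Let $R_t$ be the number of resets in the first $t$ periods. We claim that the processes
\begin{equation}\label{eq:super}
z_Az_B\,(6/5)^{R_t}\,\ee^{-cL^2\tau^2t}\qquad\text{and}\qquad \Phi_t\,2^{-R_t/2}\,\ee^{c_0\tau^2t},
\end{equation}
set to zero from the first error on, are supermartingales. For the first, suppose that Alice speaks. Since $\E\alpha'=\alpha$, before any reset we have
\[
\E z_A'=z_A+c\tau^2\E_\alpha[\omega_Au^2]\le(1+cL^2\tau^2)z_A.
\]
A reset happens only if $z_A\ge3/2$, and so it multiplies $z_A$ by at most $5/6$. For the second, apply Lemma~\ref{lem:drift}, and note that a reset at most doubles a squared spread. By \eqref{eq:equiv} it multiplies $U$ or $V$ by at most $4$, and hence $\Phi$ by at most $\sqrt2$.

The two processes start at $1$ and at $\Phi_0\le3$. Since $\sqrt2\le(6/5)^2$ and $2cL^2=c_0/2$, with probability at least $1-5\gamma$ there is no error and, for all $t$,
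\[
(6/5)^{R_t}\le\gamma^{-1}\ee^{cL^2\tau^2t},\qquad \Phi_t\le3\gamma^{-3}\ee^{-c_0\tau^2t/2}.
\]
As long as the protocol continues, $\Phi_t\ge(\sigma_0^2/2)^{1/4}$. So if we choose $C_1$ and then $C_2$ large enough, on this event the protocol stops in Step 1 without giving up. At that point both spreads are at most $\sqrt5\,\sigma_0$, and so
\[
\E_\alpha|A-p|+\E_\beta|B-p|\le6\sqrt5\,\sigma_0+\eps/5\le\eps/2.
\]
The event is determined by the public history, and its complement contributes at most $2\cdot5\gamma=\eps/2$.
\end{proof}

\section{Bounded Dependence}\label{app:dependent}

Here we prove Theorem~\ref{thm:dependent}. The letter $C$ denotes constants that depend only on $\Delta$. We will choose a large constant $s$ and then a small constant $\iota$, and write $C_s$ for constants that also depend on $s$. Let $\eps'=\eps\,\ee^{-2c_0s}$.

\subsection*{Stages}
Let $\alpha^\circ\otimes\beta^\circ$ be what the posterior would be if the prior were $\nu_X\otimes\nu_Y$. The true posterior is proportional to $d\cdot\alpha^\circ\otimes\beta^\circ$. At the start of a stage the agents use importance sampling to compute a number $p$ within $\eps'$ of the true posterior mean of $f$. They also compute functions $\rho_A$ and $\rho_B$ that approximate $\E_{\beta^\circ}[d(x,\cdot)]$ and $\E_{\alpha^\circ}[d(\cdot,y)]$, with mean squared error at most $\iota$ under $\alpha^\circ$ and $\beta^\circ$. These are weighted averages of $d$ over public samples, so they take values in $[1/\Delta,1]$.

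During the stage $p$, $\rho_A$ and $\rho_B$ are fixed. Let $\alpha$ and $\beta$ be the distributions proportional to $\rho_A\alpha^\circ$ and $\rho_B\beta^\circ$, and let
\[
G=\frac{d}{\Delta^2\rho_A\rho_B}\in[\Delta^{-3},1],\qquad F=G\cdot(f-p)\in[-1,1].
\]
Write $G_A(x)=\E_\beta[G(x,\cdot)]$, $G_B(y)=\E_\alpha[G(\cdot,y)]$ and $\bar G=\E_\alpha[G_A]$, and likewise for $F$. The true posterior is $(G/\bar G)\,\alpha\otimes\beta$, and the true beliefs satisfy
\begin{equation}\label{eq:ratio}
A-p=F_A/G_A,\qquad B-p=F_B/G_B.
\end{equation}

Starting a new stage changes $\alpha$ and $\beta$ by bounded factors. The agents apply the reset rule repeatedly until it no longer fires, which takes at most $C$ resets and restores $z_A,z_B\le2$. They then estimate
\[
\Psi=\bigl(\E_\alpha[F_A^2/\omega_A]+\E_\beta[F_B^2/\omega_B]\bigr)^{1/2}.
\]
By \eqref{eq:cs} and \eqref{eq:ratio}, the true conditional mean of $|A-p|+|B-p|$ is at most $C\Psi$. So they can set a threshold such that either they stop and output $p$, with this mean at most $\eps/2$, or they continue and $\Psi\ge\eps/C$.

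If they continue, they run Steps 1--3 for the function $F$ with accuracy $\eps'$, from the current $\alpha$, $\beta$ and weights. The stage ends when Step 1 stops, or after $\lceil s/\tau^2\rceil$ periods. The protocol gives up once the number of stages or of resets exceeds a large multiple of $\log(1/\eps)$. In the analysis we end the run at the first error, and set all our supermartingales to zero from then on.

\subsection*{Progress in one stage}
Condition on the start of a stage. Let $P$ be the true law of its public history, and let $Q$ be the law it would have if the signals were drawn from $\alpha\otimes\beta$. Then
\[
dP/dQ=\bar G_{\mathrm{end}}/\bar G_{\mathrm{start}}\le\Delta^3.
\]
Under $Q$ the analysis of \S\ref{sec:analysis} applies, with $F_A,F_B$ in place of $A,B$. So the processes \eqref{eq:super} are $Q$-supermartingales. So is
\begin{equation}\label{eq:third}
(\bar F^2+U+V)\,4^{-R_t}\,\ee^{-C\tau^2t}.
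\end{equation}
Indeed, $\E[U'+V']\le(1+C\tau^2)(U+V)$ by the proof of Lemma~\ref{lem:drift}. And when Alice speaks, $\bar F$ changes by $\zeta\tau\Cov_\alpha(F_A,u)$, where
\[
\Cov_\alpha(F_A,u)^2\le\|F_A\|_\alpha^2\,\E_\alpha[\omega_A(u-\E_\alpha u)^2]\le CU.
\]
At the start of the stage, $\bar F^2+U+V\le C\Psi^2$.

Let $W=\Var_\alpha(G_A)+\Var_\beta(G_B)$. At the end of the stage, \eqref{eq:ratio} gives
\[
A-p-\frac{\bar F}{\bar G}=\frac{F_A-\bar F}{G_A}+\bar F\,\frac{\bar G-G_A}{\bar G\,G_A}.
\]
By \eqref{eq:cs} and $\omega_A\ge1$, centering a function at its mean instead of at the best $b$ increases its spread by at most a constant factor. Hence $\|A\|_\alpha\le C(\|F_A\|_\alpha+|\bar F|\sqrt W)$. The true marginal, the current $\alpha$ and the next stage's $\alpha$ are within bounded factors of each other, and so are the old and new weights. The next $p$ is within $\eps'$ of the true mean of $A$. The same holds for Bob, so the next value of $\Psi$ satisfies
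\begin{equation}\label{eq:next}
\sqrt{\Psi'}\le C\bigl(\Phi+\sqrt{\eps'}+|\bar F|^{1/2}W^{1/4}\bigr).
\end{equation}

Let $R_k$ be the total number of resets when $\Psi_k$ is evaluated, at the start of stage $k$, and let $Y_k=\sqrt{\Psi_k}\,2^{-R_k/2}$. Let $w_k$ be the $P$-expectation of $W$ at the end of that stage, given its start. We bound the three terms in \eqref{eq:next}. If the stage ends early then $\Phi\le C\sqrt{\eps'}$. If it runs to full length, we use the second process in \eqref{eq:super}. Next, $\sqrt{\eps'}\le C\ee^{-c_0s}\sqrt{\Psi_k}$. For the last term we use H\"older's inequality and \eqref{eq:third}. Together,
\begin{equation}\label{eq:stage}
\E_P[Y_{k+1}]\le C\bigl(\ee^{-c_0s}+\ee^{Cs}w_k^{1/4}\bigr)Y_k\le C\ee^{-c_0s}\ee^{C_sw_k}Y_k,
\end{equation}
where the last step uses $1+aw^{1/4}\le2\ee^{a^4w}$. Similarly, by the first process in \eqref{eq:super}, the $P$-expectation of $z_Az_B(6/5)^{R_k}$ grows by a factor of at most $C\ee^{cL^2s}$ per stage.

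\subsection*{The information budget}
Let $I$ be the mutual information between $x$ and $y$ under the true posterior. With expectations under that posterior,
\[
I=\E\log G-\log\bar G-J,\qquad J=\E\log(G_A/\bar G)+\E\log(G_B/\bar G).
\]
The two terms of $J$ are the relative entropies of the true marginals with respect to $\alpha$ and $\beta$. The densities are bounded above and below, so $W/C\le J\le CW$ and $0\le I\le C$.

At the start of a stage $W\le C\iota$, by the choice of $\rho_A$ and $\rho_B$. During the stage $\E\log G$ is a $P$-martingale. The $P$-expected change in $\log\bar G$ is the relative entropy of $P$ with respect to $Q$, which is nonnegative. Therefore
\[
\E_P[I_{k+1}]\le I_k+C\iota-w_k/C.
\]
As $I$ is bounded, $(1+I_k)\exp\bigl(\sum_{i<k}(w_i/C-C\iota)\bigr)$ is a supermartingale, for a larger $C$. So with probability at least $1-\gamma$, for all $k$,
\[
\sum_{i<k}w_i\le C\log(1/\gamma)+C\iota k.
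\]
We take $\iota\le1/(CC_s)$.

\subsection*{Termination and cost}
Apply Ville's inequality to \eqref{eq:stage} and to $z_Az_B(6/5)^{R_k}$, each divided by the product of its growth factors. Outside an event of probability $3\gamma$, as long as there is no error,
\[
(6/5)^{R_k}\le\gamma^{-1}\bigl(C\ee^{cL^2s}\bigr)^k,\qquad
\sqrt{\Psi_k}=2^{R_k/2}\,Y_k\le\gamma^{-C_s}\bigl(C\ee^{-c_0s/2}\bigr)^k.
\]
Choose $s$ so that $C\ee^{-c_0s/2}\le1/2$. Then the protocol stops after $O(\log(1/\eps))$ stages and resets.

It remains to control errors and cost. The total number of periods is $O(\tau^{-2}\log(1/\eps))$, so Lemma~\ref{lem:budget}(i) holds as before. The proof of Lemma~\ref{lem:budget}(ii) applies to $\alpha^\circ$ and $\beta^\circ$ when the signals are drawn from $\nu_X\otimes\nu_Y$, since $|\E_{\alpha^\circ}u|\le CL$. True probabilities are at most $\Delta$ times larger. The densities of $\alpha$ and $\beta$ with respect to $\nu_X$ and $\nu_Y$ are within bounded factors of those of $\alpha^\circ$ and $\beta^\circ$. They can be evaluated up to normalization at polynomial cost, and $F$ can be evaluated at polynomial cost too.

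Thus Lemma~\ref{lem:compute} applies, and its estimates also cover the computations at the start of each stage. At polynomial cost, the probability of an error is at most $2\gamma$. The protocol therefore fails with probability at most $5\gamma=\eps/4$, and $\E|A-p|+\E|B-p|\le\eps$. \qed

\begin{thebibliography}{99}

\bibitem[Aaronson(2005)]{aaronson}
\textsc{Aaronson, S.} (2005): ``The complexity of agreement,'' in \emph{Proceedings of the 37th ACM Symposium on Theory of Computing}, 634--643.

\bibitem[Aumann(1976)]{aumann}
\textsc{Aumann, R.~J.} (1976): ``Agreeing to disagree,'' \emph{The Annals of Statistics}, 4, 1236--1239.

\bibitem[Aumann and Hart(1986)]{ah}
\textsc{Aumann, R.~J. and S.~Hart} (1986): ``Bi-convexity and bi-martingales,'' \emph{Israel Journal of Mathematics}, 54, 159--180.

\bibitem[Bedaywi et~al.(2026)]{behr}
\textsc{Bedaywi, M., S.~Emmons, N.~Haghtalab, and S.~Russell} (2026): ``Computationally efficient collaborative communication via regularity-based coarsening,'' arXiv:2608.05327.

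\bibitem[Braverman and Schneider(2015)]{bs}
\textsc{Braverman, M. and J.~Schneider} (2015): ``Information complexity is computable,'' arXiv:1502.02971.

\bibitem[Collina et~al.(2025)]{collab}
\textsc{Collina, N., I.~Globus-Harris, S.~Goel, V.~Gupta, A.~Roth, and M.~Shi} (2025): ``Collaborative prediction: Tractable information aggregation via agreement,'' arXiv:2504.06075.

\bibitem[Collina et~al.(2024)]{cggr}
\textsc{Collina, N., S.~Goel, V.~Gupta, and A.~Roth} (2024): ``Tractable agreement protocols,'' arXiv:2411.19791.

\bibitem[Eldan(2013)]{eldan}
\textsc{Eldan, R.} (2013): ``Thin shell implies spectral gap up to polylog via a stochastic localization scheme,'' \emph{Geometric and Functional Analysis}, 23, 532--569.

\bibitem[Frongillo et~al.(2021)]{fnw}
\textsc{Frongillo, R., E.~Neyman, and B.~Waggoner} (2021): ``Agreement implies accuracy for substitutable signals,'' arXiv:2111.03278.

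\bibitem[Geanakoplos and Polemarchakis(1982)]{gp}
\textsc{Geanakoplos, J.~D. and H.~M. Polemarchakis} (1982): ``We can't disagree forever,'' \emph{Journal of Economic Theory}, 28, 192--200.

\bibitem[Haz{\l}a et~al.(2021)]{hjmr}
\textsc{Haz{\l}a, J., A.~Jadbabaie, E.~Mossel, and M.~A. Rahimian} (2021): ``Bayesian decision making in groups is hard,'' \emph{Operations Research}, 69, 632--654.

\bibitem[Kong and Schoenebeck(2022)]{ks}
\textsc{Kong, Y. and G.~Schoenebeck} (2022): ``False consensus, information theory, and prediction markets,'' arXiv:2206.02993.

\bibitem[Lovett and Meka(2015)]{lm}
\textsc{Lovett, S. and R.~Meka} (2015): ``Constructive discrepancy minimization by walking on the edges,'' \emph{SIAM Journal on Computing}, 44, 1573--1582.

\bibitem[Pisier(1981)]{pisier}
\textsc{Pisier, G.} (1981): ``Remarques sur un r\'esultat non publi\'e de B.~Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, expos\'e 5.

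\end{thebibliography}

\end{document}
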